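\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the optimal averaging rates]
{A short proof of the optimal averaging rates for slow-fast SPDEs
with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

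\begin{abstract}
Ge, Sun and Xie obtained strong order $1/2$ and weak order $1$ in the averaging
principle for fully coupled slow-fast SPDEs. We prove their results by comparing
solutions driven by the same noise, with no Poisson equation, Kolmogorov equation
or Galerkin approximation. The proof needs fewer assumptions. The strong rate holds
for Lipschitz coefficients, in every $L^p$ and with the supremum in time inside the
expectation. The weak rate needs two derivatives instead of three.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space. This paper concerns the two-scale system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\eps_t&=[AX^\eps_t+F_1(X^\eps_t,Y^\eps_t)]\,dt+G_1(X^\eps_t)\,dW^1_t,
 &X^\eps_0&=x,\\
dY^\eps_t&=\frac1\eps[AY^\eps_t+F_2(X^\eps_t,Y^\eps_t)]\,dt
 +\frac1{\sqrt\eps}G_2(X^\eps_t,Y^\eps_t)\,dW^2_t, &Y^\eps_0&=y,
\end{aligned}\right.
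\end{equation}
in which $A$ is a negative selfadjoint operator and the cylindrical Wiener
processes $W^1,W^2$ are independent. When the fast equation is dissipative,
$X^\eps$ converges as $\eps\to0$ to the solution $\bar X$ of an averaged equation.
The question is how fast.

Khasminskii's method \cite{K} freezes the slow variable on short time intervals.
For SPDEs it gives convergence \cite{C}, and Br\'ehier \cite{B1} used it, together
with an asymptotic expansion, to reach strong and weak orders arbitrarily close to
$1/2$ and $1$ when $G_1=0$. The exact orders were obtained through the Poisson
equation of the fast dynamics; see \cite{B2,RXY}. By that method Ge, Sun and Xie
\cite{GSX} proved three theorems for \eqref{sys}: strong order $1/2$ at fixed times,
the same order uniformly in time under further assumptions, and weak order $1$ when
$G_1$ is constant. Their proof estimates derivatives of the frozen flow up to third
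order, uniformly over Galerkin approximations. It also needs bounds on $AX^\eps$
and on the time increments of both components.

Less smoothness is known to suffice in several other settings. De Feo \cite{dF}
obtains the strong rate in $L^2$ for Lipschitz coefficients from mixing estimates.
His noise is additive, though not necessarily of trace class, and his fast equation
does not involve the slow variable. In finite dimension, nondegenerate noise allows
H\"older coefficients \cite{RSX}. For such noise Anugu and Borkar \cite{AB} derive
both rates by filtering, with the averaged equation driven by the innovation
process. Kassing and Miwa \cite{KM} allow degenerate fast noise, in finite dimension
and with $G_1=0$. They use the Poisson equation, second derivatives of the
coefficients and contractivity in $L^p$.

Our purpose is to give a direct proof of all three theorems of \cite{GSX}. We show
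that
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|^p\le C\eps^{p/2}
\qquad\text{and}\qquad
\sup_{t\le T}|\E\phi(X^\eps_t)-\E\phi(\bar X_t)|\le C\eps
\]
under assumptions weaker than theirs. The first bound comes from applying the
mean-square contraction of the fast equation three times, and no coefficient is
differentiated. The second needs one further estimate, on second differences of
solutions. Beyond textbook stochastic calculus, everything used is proved here.

Several of the ideas have earlier sources. We drive a copy of the fast equation by
the limit process, in the spirit of Sznitman's coupling for propagation of chaos
\cite{S}. The closest precedent in averaging that we know is due to Pepin
\cite[Section 6]{P1}, who treats a linear system by driving the fast variable with
a decoupled slow process and conditioning on the latter; see also \cite{P2}. Fast
flows along a prescribed slow path are also used by Hairer and Li \cite{HL}.
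Lemma \ref{moment} is a continuous-time form of the argument behind the moment
inequalities of Dedecker and Doukhan \cite{DD} and Dedecker and Merlev\`ede
\cite{DM}, and our second use of it is a variant of the Garsia--Neveu lemma. The
supremum in time is handled by the factorization method of Da Prato, Kwapie\'n and
Zabczyk \cite{DKZ}. The weak rate is proved by a Lindeberg--Trotter interpolation,
in which we use the regularity of the semigroup of \eqref{sys} in place of that of
the averaged equation.

Section 2 states the results and outlines the argument. Section 3 contains the
contraction estimate. Sections 4 and 5, which are independent of each other, treat
the strong and the weak rate. Routine a priori bounds are left to the appendix.

Constants $C$ may depend on $A$, on the coefficients and on $p,T,\eta,\phi$, but
never on $\eps$ or on initial values. We write $C_\eps$ when dependence on $\eps$
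is allowed.

\section{Notations and main results}

\subsection{Notation and assumptions}

The norm of $H$ is $|\cdot|$, the Hilbert--Schmidt norm is $|\cdot|_{HS}$, and
$\|\xi\|_{L^p}=(\E|\xi|^p)^{1/p}$. We assume $Ae_n=-\lambda_ne_n$ for an orthonormal
basis $(e_n)$, with $0<\lambda_1\le\lambda_2\le\cdots$. Let $H^\sigma$ be the domain
of $(-A)^{\sigma/2}$, normed by $\|x\|_\sigma=|(-A)^{\sigma/2}x|$. The semigroup
$e^{tA}$ is contractive, and for $0\le\eta\le\sigma\le2$,
\begin{equation}\label{smooth}
\|e^{tA}x\|_\sigma\le Ct^{-(\sigma-\eta)/2}\|x\|_\eta,\qquad
|e^{tA}x-x|\le t^{\sigma/2}\|x\|_\sigma .
\end{equation}
For a pair $z=(z_1,z_2)$ we put
\[
|z|^2=|z_1|^2+|z_2|^2,\qquad \|z\|_*^2=\|z_1\|_1^2+|z_2|^2,\qquad
\|z\|_1^2=\|z_1\|_1^2+\|z_2\|_1^2 .
\]
Finite differences are written $\Delta_hF(z)=F(z+h)-F(z)$. The class $C^2_b(H)$
consists of the real $C^2$ functions whose first two derivatives are bounded.

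The maps $F_1,F_2$ take values in $H$, and $G_1,G_2$ take values in the
Hilbert--Schmidt operators on $H$.

\begin{assumption}\label{H1}
The maps $F_1$ and $G_1$ are Lipschitz, and
\begin{align*}
|F_2(x,y)-F_2(x',y')|&\le C|x-x'|+L_{F_2}|y-y'|,\\
|G_2(x,y)-G_2(x',y')|_{HS}&\le C|x-x'|+L_{G_2}|y-y'| .
\end{align*}
\end{assumption}

\begin{assumption}\label{H2}
We have $\theta:=2\lambda_1-2L_{F_2}-L_{G_2}^2>0$, and for some $\zeta\in(0,1)$,
\[
|G_2(x,y)|_{HS}\le C(1+|x|+|y|^\zeta).
\]
\end{assumption}

Throughout, $c:=\theta/4$. The next assumption is used only for the weak rate.

\begin{assumption}\label{H3}
The map $G_1$ is constant and $|(-A)^{1/2}G_1|_{HS}<\infty$. For $F=F_1,F_2,G_2$,
with the Hilbert--Schmidt norm in the last case,
\begin{equation}\label{second}
|\Delta_h\Delta_kF(z)|\le C|h|\,\|k\|_1,\qquad z,h\in H\times H,\quad k\in H^1\times H^1 .
\end{equation}
\end{assumption}

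We take two standard facts for granted. First, an equation with Lipschitz
coefficients has a unique mild solution, given by Picard iteration. It is
continuous, its supremum over $[0,T]$ has all moments if the data do, and it is
Markov if the coefficients are deterministic \cite[Chapters 7 and 9]{DZ}. Second,
let
\begin{equation}\label{mild}
U_t=e^{tA}U_0+\int_0^te^{(t-s)A}b_s\,ds+\int_0^te^{(t-s)A}\sigma_s\,dW_s,
\end{equation}
with adapted data such that $\E|U_0|^2+\E\int_0^T(|b_s|^2+|\sigma_s|_{HS}^2)\,ds<\infty$.
Then $U\in L^2(0,T;H^1)$ almost surely, and It\^o's formula
\begin{equation}\label{ito}
d|U_t|^2=\big(-2\|U_t\|_1^2+2\langle U_t,b_t\rangle+|\sigma_t|_{HS}^2\big)dt
+2\langle U_t,\sigma_t\,dW_t\rangle
\end{equation}
holds \cite[Theorems 4.2.4 and 4.2.5]{LR}. We also use it with $A/\eps$ in place
of $A$.

\subsection{Main results}

Let $Y^{x,y}$ solve the frozen equation
\begin{equation}\label{frozen}
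dY_t=[AY_t+F_2(x,Y_t)]\,dt+G_2(x,Y_t)\,dW^2_t,\qquad Y_0=y .
\end{equation}
By Lemma \ref{erg} it has a unique invariant probability measure $\mu^x$, and
$\bar F_1(x):=\int F_1(x,y)\,\mu^x(dy)$ is Lipschitz. The averaged equation is
\begin{equation}\label{avg}
d\bar X_t=[A\bar X_t+\bar F_1(\bar X_t)]\,dt+G_1(\bar X_t)\,dW^1_t,\qquad \bar X_0=x .
\end{equation}

\begin{theorem}[Strong convergence]\label{strong}
Assume \ref{H1} and \ref{H2}, and let $p\ge1$, $T>0$. For all $x,y\in H$ and
$\eps>0$,
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|^p\le C(1+|x|+|y|)^p\,\eps^{p/2}.
\]
\end{theorem}

\begin{theorem}[Weak convergence]\label{weak}
Assume \ref{H1}--\ref{H3}, and let $\phi\in C^2_b(H)$, $\eta\in(0,1)$, $T>0$.
For all $x\in H^\eta$, $y\in H$ and $\eps>0$,
\[
\sup_{t\le T}|\E\phi(X^\eps_t)-\E\phi(\bar X_t)|\le C(1+\|x\|_\eta+|x|^2+|y|)\,\eps .
\]
\end{theorem}

\begin{remark}
Assumption \ref{H1} is A1 of \cite{GSX}, and \ref{H2} is their A2 without its
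smoothing condition on $G_1$. Thus Theorem \ref{strong} contains both of their
strong results \cite[Theorems 2.4 and 2.6]{GSX}. It dispenses with their A3 and A4
and with the condition $x\in H^\eta$.

Theorem \ref{weak} contains their weak result \cite[Theorem 2.9]{GSX}, where
$\phi\in C_b^3(H)$. Indeed, our condition on $G_1$ follows from their A5. Their A3
bounds the directional derivatives $D_{xx}F$, $D_{yy}F$ and $D_{xy}F$ by the
$H$-norm of one direction times the $H^\delta$-norm of the other, where $\delta<1$
and both choices are allowed for $D_{xy}F$. Splitting $h$ and $k$ into their two
components writes $\Delta_h\Delta_kF$ as a sum of four second differences. Two
applications of the mean value inequality to each of them give \eqref{second}.
\end{remark}

\begin{remark}
Neither order can be improved. Take $F_1(x,y)=y$, $F_2=0$, $G_1=0$,
$G_2=\langle\cdot,e_1\rangle e_1$ and $Y_0^\eps=e_1$. For $t>0$ the variable
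$\langle X^\eps_t-\bar X_t,e_1\rangle$ is Gaussian, and its mean and variance are
both of exact order $\eps$.
\end{remark}

\subsection{Idea of proof}

\textbf{Strong rate.} Let $\hat Y$ solve the fast equation with $X^\eps$ replaced by
$\bar X$. Put $g_t=F_1(\bar X_t,\hat Y_t)$, and let $\E_0$ be conditional
expectation given the whole path of $W^1$. We split the difference of the drifts as
\begin{equation}\label{split}
F_1(X^\eps_t,Y^\eps_t)-\bar F_1(\bar X_t)
=\underbrace{\E_0g_t-\bar F_1(\bar X_t)}_{\text{bias }b_t}
+\underbrace{g_t-\E_0g_t}_{\text{fluctuation }f_t}
+\underbrace{F_1(X^\eps_t,Y^\eps_t)-g_t}_{\text{feedback}} .
\end{equation}
Given $W^1$, the path $\bar X$ is deterministic and $\hat Y$ forgets its past in a
time of order $\eps$. During that time $\bar X$ moves by about $\sqrt\eps$, which
bounds the bias. The fluctuation is centered and has correlation time $\eps$, so its
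integral is of order $\sqrt\eps$. The feedback is controlled by $X^\eps-\bar X$ and
is removed by Gronwall's lemma.

\textbf{Weak rate.} Run the averaged equation up to time $s$, draw the fast variable
from $\mu^{\bar X_s}$, and continue with \eqref{sys} up to time $t$. Let $\Theta(s)$
be the resulting expectation of $\phi$. A change of the fast variable affects such
an expectation only at order $\eps$. Hence $\Theta(0)=\E\phi(X^\eps_t)+O(\eps)$,
while $\Theta(t)=\E\phi(\bar X_t)$. In an increment of $\Theta$ the fast dynamics
drops out because $\mu^x$ is invariant. Each remaining term contains a difference
in the fast variable, and therefore a factor $\eps$.

For $\eps>1$ both theorems follow from the moment bound \eqref{mom}. In Sections 4
and 5 we therefore take $\eps\le1$, and we omit the superscript $\eps$.

\section{The fast equation}

From now on \ref{H1} and \ref{H2} are in force. The constants in this section do
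not depend on time.

\subsection{The fast equation with a given input}

Let $(\G_t)$ be any filtration for which $W^2$ is a cylindrical Wiener process, and
write $\E_s=\E[\,\cdot\,|\G_s]$. An \emph{input} is a continuous adapted $H$-valued
process $\xi$ whose supremum on bounded intervals has all moments. Consider
\begin{equation}\label{fast}
dY_t=\frac1\eps[AY_t+F_2(\xi_t,Y_t)]\,dt+\frac1{\sqrt\eps}G_2(\xi_t,Y_t)\,dW^2_t,
\end{equation}
with an initial value that has all moments.

\begin{lemma}\label{contraction}
If $Y,Y'$ solve \eqref{fast} on $[s,t]$ with inputs $\xi,\xi'$, then
\begin{equation}\label{contr}
\E_s|Y_t-Y'_t|^2\le e^{-2c(t-s)/\eps}|Y_s-Y'_s|^2
+\frac C\eps\int_s^te^{-2c(t-r)/\eps}\,\E_s|\xi_r-\xi'_r|^2\,dr .
\end{equation}
For $p=2$ and for $p\ge4$, a solution on $[0,t]$ satisfies
\begin{equation}\label{fastmom}
\E|Y_t|^p\le e^{-ct/\eps}\,\E|Y_0|^p+C\Big(1+\sup_{r\le t}\E|\xi_r|^p\Big).
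\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ito}, \ref{H1} and Young's inequality, $\eps$ times the drift of
$|Y-Y'|^2$ is at most
\[
-\theta|Y-Y'|^2+C|Y-Y'||\xi-\xi'|+C|\xi-\xi'|^2\le-2c|Y-Y'|^2+C|\xi-\xi'|^2 .
\]
Similarly, since $\zeta<1$, $\eps$ times the drift of $|Y|^p$ is at most
\[
\tfrac p2|Y|^{p-2}\big(-2\lambda_1|Y|^2+2\langle Y,F_2(\xi,Y)\rangle
+(p-1)|G_2(\xi,Y)|_{HS}^2\big)\le-c|Y|^p+C(1+|\xi|^p).
\]
Multiply the two processes by $e^{2ct/\eps}$ and $e^{ct/\eps}$, integrate, and apply
$\E_s$ and $\E$ respectively.
\end{proof}

\subsection{The frozen equation}

Let $\mathcal W_2$ denote the quadratic Wasserstein distance.

\begin{lemma}\label{erg}
Equation \eqref{frozen} has a unique invariant probability measure $\mu^x$. It
satisfies $\int|y|^p\mu^x(dy)\le C(1+|x|^p)$ for every $p\ge1$, and
\begin{equation}\label{mix}
\mathcal W_2\big(\mathrm{Law}(Y^{x,y}_t),\mu^x\big)\le Ce^{-ct}(1+|x|+|y|),\qquad
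\mathcal W_2(\mu^x,\mu^{x'})\le C|x-x'| .
\end{equation}
In particular, $\bar F_1$ is Lipschitz.
\end{lemma}

\begin{proof}
Use Lemma \ref{contraction} with $\eps=1$ and constant inputs. The time-$t$
transition map contracts the complete metric $\mathcal W_2$ by the factor $e^{-ct}$.
These maps commute, so they have a common fixed point $\mu^x$. It attracts the law
of $Y^{x,y}_t$ for every $y$, so there is no other invariant probability measure.
Letting $t\to\infty$ in \eqref{fastmom} gives the moment bound, and with it the
first estimate in \eqref{mix}. Letting $t\to\infty$ in \eqref{contr} gives the
second.
\end{proof}

\section{Strong averaging convergence rate}

In this section $(\G_t)$ is the completed filtration generated by the whole path of
$W^1$ and by $(W^2_s)_{s\le t}$. By independence, $W^2$ is a Wiener process for it.
The solution $(X,Y)$ is adapted to the smaller filtration generated by $(W^1,W^2)$,
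so $Y$ solves \eqref{fast} with input $X$ for $(\G_t)$ as well. The entire path
$\bar X$ is $\G_0$-measurable. Integrals against $W^1$ are always taken in the
original filtration.

The following inequality lets us reach every $L^p$ from a contraction in $L^2$.

\begin{lemma}\label{moment}
Let $p\ge2$, and let $v$ be a progressively measurable process in a separable
Hilbert space with $\int_0^t|v_s|\,ds\in L^p$. Then $I_s=\int_0^sv_r\,dr$ satisfies
\[
\E|I_t|^p\le p(p-1)\,\E\int_0^t|I_s|^{p-2}\,|v_s|\,|\E_s(I_t-I_s)|\,ds .
\]
\end{lemma}

\begin{proof}
The function $\Psi(x)=|x|^p$ is $C^2$, with $D\Psi(0)=0$ and
$\|D^2\Psi(x)\|\le p(p-1)|x|^{p-2}$. By the chain rule and Fubini's theorem,
\[
\Psi(I_t)=\int_0^t\!\int_0^rD^2\Psi(I_s)(v_s,v_r)\,ds\,dr
=\int_0^tD^2\Psi(I_s)(v_s,I_t-I_s)\,ds .
\]
Take expectations and condition the last integrand on $\G_s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{strong}}]
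We may assume $p>4$. Put $R=1+|x|+|y|$ and $V=X-\bar X$. Let $\hat Y$ solve
\eqref{fast} with input $\bar X$ and $\hat Y_0=y$, and define $g,b,f$ as in
\eqref{split}. By \eqref{mom} and \eqref{fastmom}, the $L^p$ norms of $Y_t$,
$\hat Y_t$ and $f_t$ are at most $CR$ for $t\le T$.

\textbf{Step 1 (bias).} Fix $t$. The constant process $\xi'\equiv\bar X_t$ is an
input, because it is $\G_0$-measurable. Let $Y'$ be the corresponding solution with
$Y'_0=y$. Given $\G_0$, the variable $Y'_t$ has the law of the frozen process with
parameter $\bar X_t$ at time $t/\eps$. Apply \eqref{mix} to $Y'_t$ and
\eqref{contr} to $\hat Y_t-Y'_t$. This gives
\[
|b_t|\le Ce^{-ct/\eps}(1+|\bar X_t|+|y|)
+C\Big(\frac1\eps\int_0^te^{-2ch/\eps}|\bar X_t-\bar X_{t-h}|^2\,dh\Big)^{1/2}.
\]
Integrate in $t$. The Cauchy--Schwarz and Minkowski inequalities and the time
regularity \eqref{time} of $\bar X$ yield
\begin{equation}\label{bias}
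\Big\|\int_0^T|b_t|\,dt\Big\|_{L^p}
\le CR\eps+CR\Big(\frac1\eps\int_0^\infty e^{-2ch/\eps}h\,dh\Big)^{1/2}
\le CR\sqrt\eps .
\end{equation}

\textbf{Step 2 (fluctuation).} Fix $s\le t$. Now let $Y'$ solve \eqref{fast} on
$[s,t]$ with input $\bar X$ and $Y'_s=0$. It depends only on $W^1$ and on the
increments of $W^2$ after time $s$. Hence $\gamma:=\E_sF_1(\bar X_t,Y'_t)$ is
$\G_0$-measurable, and $\E_sf_t=(\E_sg_t-\gamma)-\E_0(\E_sg_t-\gamma)$. By
\eqref{contr}, $|\E_sg_t-\gamma|\le Ce^{-c(t-s)/\eps}|\hat Y_s|$. Therefore
\begin{equation}\label{decor}
\|\E_sf_t\|_{L^p}\le CRe^{-c(t-s)/\eps}.
\end{equation}

Fix $r\le T$ and put $\kappa(s)=(r-s)^{-1/4}$. Apply Lemma \ref{moment} to
$v_s=\kappa(s)e^{(r-s)A}f_s$, and let $m=\sup_{t\le r}\|I_t\|_{L^p}<\infty$.
H\"older's inequality, \eqref{decor} and $2\kappa(s)\kappa(t)\le\kappa(s)^2+\kappa(t)^2$
give
\[
m^p\le Cm^{p-2}R^2\int_0^r\!\int_s^r\kappa(s)\kappa(t)e^{-c(t-s)/\eps}\,dt\,ds
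\le Cm^{p-2}R^2\eps\int_0^r\kappa(s)^2\,ds .
\]
Thus $U_r:=\int_0^r(r-s)^{-1/4}e^{(r-s)A}f_s\,ds$ satisfies
$\|U_r\|_{L^p}\le CR\sqrt\eps$. Since
$\int_s^t(t-r)^{-3/4}(r-s)^{-1/4}dr=\pi\sqrt2$, Fubini's theorem gives
\[
\int_0^te^{(t-s)A}f_s\,ds=\frac1{\pi\sqrt2}\int_0^t(t-r)^{-3/4}e^{(t-r)A}U_r\,dr .
\]
As $p>4$, H\"older's inequality yields
\begin{equation}\label{fluct}
\E\sup_{t\le T}\Big|\int_0^te^{(t-s)A}f_s\,ds\Big|^p
\le C\int_0^T\E|U_r|^p\,dr\le CR^p\eps^{p/2}.
\end{equation}

\textbf{Step 3 (feedback).} Now let $v_s=|Y_s-\hat Y_s|$ and $J_t=\int_0^tv_s\,ds$.
Fix $t\le T$ and put
\[
B=\sup_{s\le t}\Big(\E_s\int_0^t|V_r|^2\,dr\Big)^{1/2}.
\]
Doob's inequality gives $\E B^p\le C\int_0^t\E|V_r|^pdr$. Apply \eqref{contr} to $Y$
and $\hat Y$, take square roots and integrate. With the Cauchy--Schwarz inequality
in time we get
\[
\E_s(J_t-J_s)\le\int_s^t(\E_sv_r^2)^{1/2}\,dr\le C\eps v_s+CB .
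\]
Since $J$ is increasing, Lemma \ref{moment} gives
\[
\E J_t^p\le C\eps\,\E\Big[J_t^{p-2}\int_0^tv_s^2\,ds\Big]+C\,\E\big[J_t^{p-1}B\big].
\]
By Young's inequality and $\|v_s\|_{L^p}\le CR$,
\begin{equation}\label{feedback}
\E J_t^p\le CR^p\eps^{p/2}+C\int_0^t\E|V_r|^p\,dr .
\end{equation}

\textbf{Step 4.} Subtract the mild equations for $X$ and $\bar X$ and insert
\eqref{split}. The feedback term is at most $C(|V_t|+v_t)$ in norm. The stochastic
convolution of $G_1(X)-G_1(\bar X)$ is bounded by \eqref{energy}. So \eqref{bias},
\eqref{fluct} and \eqref{feedback} give
\[
\E\sup_{s\le t}|V_s|^p\le CR^p\eps^{p/2}+C\int_0^t\E|V_s|^p\,ds,\qquad t\le T .
\]
Gronwall's lemma finishes the proof.
\end{proof}

\section{Weak averaging convergence rate}

In this section \ref{H3} also holds, and we return to the original filtration. Let
$Z^z=(X^z,Y^z)$ solve \eqref{sys} from $z\in H\times H$. Define
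\[
u_t(z)=\E\phi(X^z_t),\qquad \psi_t(x,x')=\int u_t(x,y)\,\mu^{x'}(dy).
\]
We first show that a difference of $u_t$ or $\psi_t$ in its second variable gains a
factor $\eps$.

For $h\in H\times H$ and $k\in H^1\times H$, take differences in the initial value:
\[
P=\Delta_hZ^z,\qquad Q=\Delta_kZ^z,\qquad S=\Delta_h\Delta_kZ^z .
\]
Their components are written $P^X,P^Y$, and so on. The noise $W^1$ is additive, so
it cancels from the equations for these differences. Since $Z^{z+h+k}=Z^z+P+Q+S$,
every map $F$ satisfies
\begin{equation}\label{chain}
\Delta_h\Delta_k[F(Z^z)]=(\Delta_SF)(Z^z+P+Q)+(\Delta_P\Delta_QF)(Z^z).
\end{equation}
We use the same notation for the \emph{frozen system}, in which the first equation
of \eqref{sys} is replaced by $dX=0$.

The last term in \eqref{chain} is quadratic, and \ref{H2} gives contraction only in
$L^2$. We therefore estimate $S$ in $L^1$.

\begin{lemma}\label{four}
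For both \eqref{sys} and the frozen system, with $C$ independent of $t$,
\[
\int_0^t\E\big(|S_s|+|P_s|\|Q_s\|_1\big)\,ds
\le C\eps|h|\|k\|_*+C\int_0^t\E\big(|S^X_s|+|P_s|\|Q_s\|_*\big)\,ds .
\]
\end{lemma}

\begin{proof}
For a real It\^o process $N$, let $\D N$ denote $\eps$ times its drift. Put
$\alpha=|P|^2$ and $\beta=\|Q\|_*^2$. By \eqref{second}, the last term of
\eqref{chain} is at most $C|P|\|Q\|_1$ for $F=F_1,F_2,G_2$. The computation in
Lemma \ref{contraction} therefore applies to $S^Y$, with $|S^X|+|P|\|Q\|_1$ in place
of $|\xi-\xi'|$. Also $\frac d{dt}|S^X|^2\le C|S^X|(|S|+|P|\|Q\|_1)$. As $\eps\le1$,
Young's inequality gives a constant $K>0$ such that
\begin{equation}\label{DS}
\D|S|^2\le-c|S^Y|^2+C|S^X|^2+(2K-c)\,\alpha\|Q\|_1^2 .
\end{equation}

We absorb the last term by the dissipation in the product $\alpha\beta$. For
\eqref{sys}, the coordinates of $Q^X$ satisfy $q_n'=-\lambda_nq_n+d_n$ with
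$\sum_nd_n^2\le C|Q|^2$, so $(\lambda_nq_n^2)'\le d_n^2/2$. Hence $\|Q^X\|_1^2$ is
absolutely continuous, with derivative at most $C\beta$. For the frozen system it is
constant. Now \eqref{ito} and \ref{H1} give
\[
\D\alpha\le C\alpha,\qquad \D\beta\le C\beta-2\|Q^Y\|_1^2,\qquad
\eps\Big|\frac d{dt}\langle\alpha,\beta\rangle\Big|\le C\alpha\beta,
\]
where $\langle\alpha,\beta\rangle$ is the quadratic covariation. Since
$\|Q^X\|_1^2\le\beta$, the product rule yields
\begin{equation}\label{Dab}
\D(\alpha\beta)\le C\alpha\beta-2\alpha\|Q\|_1^2 .
\end{equation}

For $\delta>0$ define positive processes $w\le N\le\Gamma$ by
\[
w^2=\delta^2+|S^X|^2+K\alpha\beta,\qquad N^2=w^2+|S^Y|^2,\qquad
\Gamma^2=N^2+\alpha\|Q\|_1^2 .
\]
By \eqref{DS} and \eqref{Dab}, $\D(N^2)\le-c\Gamma^2+Cw^2$. The square root is
concave, so
\[
\D N\le\frac{\D(N^2)}{2N}\le-\frac c2\,\Gamma+Cw .
\]
Integrate up to localizing stopping times and use monotone convergence. This gives
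$\frac c2\int_0^t\E\Gamma_s\,ds\le\eps N_0+C\int_0^t\E w_s\,ds$. Since $S_0=0$,
letting $\delta\to0$ proves the lemma.
\end{proof}

\begin{proposition}\label{reg}
Uniformly in $t\le T$ and in the base point, for $h\in H\times H$ and
$k\in H^1\times H$,
\begin{equation}\label{ureg}
|\Delta_hu_t|\le C(|h_1|+\eps|h_2|),\qquad
|\Delta_h\Delta_ku_t|\le C\big(|h_1|\|k_1\|_1+\eps|h|\|k\|_*\big).
\end{equation}
Likewise, for $h'\in H$ and $k\in H^1\times H^1$,
\begin{equation}\label{psireg}
|\Delta_{(0,h')}\psi_t|\le C\eps|h'|,\qquad
|\Delta_{(0,h')}\Delta_k\psi_t|\le C\eps|h'|\|k\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Consider \eqref{sys}, and let $m(t)=\sup_{s\le t}\|P^X_s\|_{L^2}$.
By \eqref{contr} and the mild equation,
\[
\|P^Y_t\|_{L^2}\le e^{-ct/\eps}|h_2|+Cm(t),\qquad
m(t)\le|h_1|+C\int_0^t\|P_s\|_{L^2}\,ds .
\]
Gronwall's lemma gives $m(T)\le C(|h_1|+\eps|h_2|)$, and the first bound in
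\eqref{ureg} follows. The same estimates hold for $Q$. Moreover,
$\|Q^X_t\|_1\le\|k_1\|_1+C\int_0^t(t-s)^{-1/2}|Q_s|\,ds$ by \eqref{smooth}. Hence
\[
\|P_t\|_{L^2}\le C\big(|h_1|+\ell(t)|h_2|\big),\qquad
(\E\|Q_t\|_*^2)^{1/2}\le C\big(\|k_1\|_1+\ell(t)|k_2|\big),
\]
where $\ell(t)=\eps+e^{-ct/\eps}+\int_0^t(t-s)^{-1/2}e^{-cs/\eps}ds$. Note that
$\ell\le C$ on $[0,T]$ and $\int_0^T\ell\le C\eps$. With
$\Lambda=|h_1|\|k_1\|_1+\eps|h|\|k\|_*$ we obtain
\[
\E|P^X_t||Q^X_t|+\int_0^T\E|P_s|\|Q_s\|_*\,ds\le C\Lambda .
\]
The mild equation for $S^X$, \eqref{chain} and Lemma \ref{four} now give
\[
\E|S^X_t|\le C\int_0^t\E\big(|S_s|+|P_s|\|Q_s\|_1\big)ds
\le C\Lambda+C\int_0^t\E|S^X_s|\,ds .
\]
So $\E|S^X_t|\le C\Lambda$. By \eqref{chain} applied to $\phi$,
$|\Delta_h\Delta_ku_t|\le C\,\E(|S^X_t|+|P^X_t||Q^X_t|)\le C\Lambda$.

\textbf{Step 2.} Consider the frozen system started at $(x',0)$, with increments
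$(h',0)$ and $(k',0)$, where $k'\in H^1$. Then $P^X=h'$, $Q^X=k'$ and $S^X=0$. By
\eqref{contr}, and by Lemma \ref{four} divided by $t\to\infty$,
\[
\|P^Y_s\|_{L^2}\le C|h'|,\qquad \|Q^Y_s\|_{L^2}\le C|k'|,\qquad
\liminf_{s\to\infty}\E|S^Y_s|\le C|h'|\|k'\|_1 .
\]
By \eqref{mix}, $\psi_t(x,x')=\lim_{s\to\infty}\E u_t(x,Y_s^{(x',0)})$. Thus
\eqref{ureg} and \eqref{chain} give
\begin{align*}
|\Delta_{(0,h')}\psi_t|&\le C\eps\sup_s\E|P^Y_s|,\\
|\Delta_{(0,h')}\Delta_{(k',0)}\psi_t|&\le C\eps\|k'\|_1\sup_s\E|P^Y_s|,\\
|\Delta_{(0,h')}\Delta_{(0,k')}\psi_t|
&\le C\eps\liminf_{s\to\infty}\E\big(|S^Y_s|+|P^Y_s||Q^Y_s|\big).
\end{align*}
Splitting $k$ into its two components proves \eqref{psireg}.
\end{proof}

By Lemma \ref{taylor}, the functions $u_t$ and $\psi_t(x,\cdot)$ have G\^ateaux
derivatives. We denote them by $Du_t$ and $D_2\psi_t$.

\begin{proof}[\textbf{Proof of Theorem \ref{weak}}]
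For $x\in H$ and $\tau>0$ put
\[
R=1+|x|,\qquad a=e^{\tau A}x,\qquad \rho=\rho_\tau(x)=|a-x|+\sqrt\tau R .
\]
Let $\bar X$ start from $x$. In Steps 1 and 2 we prove that, for $r\ge0$ with
$r+\tau\le T$,
\begin{equation}\label{onestep}
|\psi_{r+\tau}(x,x)-\E\psi_r(\bar X_\tau,\bar X_\tau)|
\le C\eps\big(|a-x|+\tau R^2\big)+C_\eps\tau R\rho .
\end{equation}
We shall let $\tau\to0$ with $\eps$ fixed, so the size of $C_\eps$ does not matter.

\textbf{Step 1 (averaging the drift).} Take $Y_0$ with law $\mu^x$, independent of
the noises. Let $(X,Y)$ solve \eqref{sys} from $(x,Y_0)$, and let $\tilde Y$ solve
\eqref{fast} from $Y_0$ with the constant input $x$. Each $\tilde Y_s$ has law
$\mu^x$ and is independent of $\bar X$. Together with the Markov property, this gives
\[
\psi_{r+\tau}(x,x)-\E\psi_r(\bar X_\tau,x)
=\E\big[u_r(X_\tau,Y_\tau)-u_r(\bar X_\tau,\tilde Y_\tau)\big]
=\E\,\Delta_hu_r(z+k),
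\]
where
\[
z=(a,e^{\tau A/\eps}Y_0),\qquad k=(\bar X_\tau,\tilde Y_\tau)-z,\qquad
h=(X_\tau-\bar X_\tau,\,Y_\tau-\tilde Y_\tau).
\]
All four processes are bounded in $L^2$ by $CR$. The vectors $k$ and $k+h$ consist
of the integral terms of the mild equations. So \eqref{smooth} and the condition on
$G_1$ give
\begin{equation}\label{small}
|\E k_1|\le C\tau R,\qquad \E\|k_1\|_1^2\le C\tau R^2,\qquad
\E\big(\|k\|_*^2+\|h\|_*^2\big)\le C_\eps\tau R^2 .
\end{equation}

For $s\le\tau$ we have $|e^{sA}x-x|\le|a-x|$. Hence $X_s-x$ and $\bar X_s-x$ are
bounded in $L^2$ by $C\rho$, and by \eqref{contr} so is $Y_s-\tilde Y_s$. Define
\begin{align*}
\Xi&=\int_0^\tau e^{(\tau-s)A}\big[F_1(x,\tilde Y_s)-\bar F_1(x)\big]\,ds,\\
M&=\frac1{\sqrt\eps}\int_0^\tau e^{(\tau-s)A/\eps}
\big[G_2(X_s,Y_s)-G_2(x,\tilde Y_s)\big]\,dW^2_s .
\end{align*}
The mild equations and the Lipschitz bounds show that
\[
\|h-(\Xi,M)\|_{L^2}\le C_\eps\tau\rho,\qquad \|\Xi\|_{L^2}\le C\tau R,\qquad
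\|M\|_{L^2}\le C_\eps\sqrt\tau\rho .
\]
In particular $\|h\|_{L^2}\le C_\eps\sqrt\tau\rho$. By Lemma \ref{taylor},
\eqref{ureg} and \eqref{small},
\[
\E\big|\Delta_hu_r(z+k)-Du_r(z)\cdot(\Xi,M)\big|\le C_\eps\tau R\rho .
\]
The point $z$ is a function of $Y_0$ and $\E[M|Y_0]=0$, so $M$ contributes nothing
to the mean. Also $\E\,\Xi=0$, by the definition of $\bar F_1$. The second bound in
\eqref{ureg}, for the increment $z-(a,0)$ whose first component vanishes, therefore
gives
\[
\big|\E\,Du_r(z)\cdot(\Xi,M)\big|
=\big|\E\,[Du_r(z)-Du_r(a,0)]\cdot(\Xi,0)\big|
\le C\eps\,\E|Y_0||\Xi|\le C\eps\tau R^2 .
\]
Thus $|\psi_{r+\tau}(x,x)-\E\psi_r(\bar X_\tau,x)|\le C\eps\tau R^2+C_\eps\tau R\rho$.

\textbf{Step 2 (moving the invariant measure).} Recall that $\bar X_\tau=a+k_1$. By
\eqref{psireg}, $|D_2\psi_r|\le C\eps$, and $D_2\psi_r$ is $C\eps$-Lipschitz for
increments of both variables measured in $\|\cdot\|_1$. Hence
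\begin{gather*}
|\psi_r(\bar X_\tau,x)-\psi_r(\bar X_\tau,a)|\le C\eps|a-x|,\\
|\psi_r(a+k_1,a+k_1)-\psi_r(a+k_1,a)-D_2\psi_r(a,a)\cdot k_1|\le C\eps\|k_1\|_1^2 .
\end{gather*}
Take expectations and use \eqref{small}. This gives
\[
|\E\psi_r(\bar X_\tau,x)-\E\psi_r(\bar X_\tau,\bar X_\tau)|
\le C\eps\big(|a-x|+\tau R^2\big),
\]
and \eqref{onestep} follows.

\textbf{Step 3.} Now let $x\in H^\eta$ and $0<t\le T$, and put
$\Theta(s)=\E\psi_{t-s}(\bar X_s,\bar X_s)$. This function is continuous, because
$\psi_r$ is continuous in $r$ and uniformly Lipschitz in space. By the Markov
property of $\bar X$, \eqref{onestep} and \eqref{smooth},
\[
\frac{|\Theta(s+\tau)-\Theta(s)|}{\tau}
\le C\eps\,\E\big(\|\bar X_s\|_2+1+|\bar X_s|^2\big)
+C_\eps\,\E\big[(1+|\bar X_s|)\rho_\tau(\bar X_s)\big].
\]
Integrate over $s\in[0,t-\tau]$ and let $\tau\to0$. The last term disappears by
dominated convergence, while
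$\tau^{-1}\int_0^{t-\tau}[\Theta(s+\tau)-\Theta(s)]\,ds\to\Theta(t)-\Theta(0)$.
By \eqref{mom} and \eqref{domain},
\[
|\Theta(t)-\Theta(0)|\le C\eps(1+\|x\|_\eta+|x|^2).
\]
Finally, $\Theta(t)=\E\phi(\bar X_t)$, and by \eqref{ureg},
\[
|\Theta(0)-u_t(x,y)|\le C\eps\int|y-y'|\,\mu^x(dy')\le C\eps(1+|x|+|y|).
\]
Since $u_t(x,y)=\E\phi(X_t^\eps)$, the theorem follows.
\end{proof}

\section{Appendix}

We collect an energy inequality, the a priori bounds that follow from it, and a
calculus lemma. Only Sections 2.1 and 3 are used.

\begin{lemma}
For $p\ge2$, the process \eqref{mild} satisfies
\begin{equation}\label{energy}
\begin{aligned}
&\E\sup_{s\le t}|U_s|^p+\E\Big(\int_0^t\|U_s\|_1^2\,ds\Big)^{p/2}\\
&\qquad\le C\,\E\Big[|U_0|^p+\Big(\int_0^t|b_s|\,ds\Big)^p
+\Big(\int_0^t|\sigma_s|_{HS}^2\,ds\Big)^{p/2}\Big].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $U^*=\sup_{s\le t}|U_s|$ and
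$L=\int_0^t|b_s|\,ds+(\int_0^t|\sigma_s|^2_{HS}\,ds)^{1/2}$. By \eqref{ito} and the
Burkholder--Davis--Gundy inequality, the left side is at most
$C\,\E[|U_0|^p+L^p+(U^*L)^{p/2}]$. After localization, Young's inequality absorbs
$U^*$.
\end{proof}

\begin{lemma}
Let $p\ge2$. For all $\eps>0$,
\begin{equation}\label{mom}
\begin{gathered}
\E\sup_{t\le T}|X^\eps_t|^p+\sup_{t\le T}\E|Y^\eps_t|^p\le C(1+|x|+|y|)^p,\\
\E\sup_{t\le T}|\bar X_t|^p\le C(1+|x|)^p .
\end{gathered}
\end{equation}
For $0<h\le T$,
\begin{equation}\label{time}
\Big\|\int_h^T|\bar X_t-\bar X_{t-h}|^2\,dt\Big\|_{L^{p/2}}\le Ch(1+|x|)^2 .
\end{equation}
If \ref{H3} holds and $x\in H^\eta$ with $\eta\in(0,1)$, then
\begin{equation}\label{domain}
\int_0^T\E\|\bar X_t\|_2\,dt\le C(1+\|x\|_\eta).
\end{equation}
\end{lemma}

\begin{proof}
We may take $p\ge4$. By \eqref{energy} and \eqref{fastmom}, the function
$m(t)=\E\sup_{s\le t}|X^\eps_s|^p$ satisfies
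$m(t)\le C(1+|x|+|y|)^p+C\int_0^tm(s)\,ds$. Gronwall's lemma and \eqref{fastmom}
give the first line of \eqref{mom}. The same argument gives the second line, and
also $\E(\int_0^T\|\bar X_t\|_1^2\,dt)^{p/2}\le C(1+|x|)^p$.

By \eqref{smooth},
\[
|\bar X_t-\bar X_{t-h}|\le\sqrt h\,\|\bar X_{t-h}\|_1+|\bar X_t-e^{hA}\bar X_{t-h}| .
\]
The last term has $L^p$ norm at most $C\sqrt h(1+|x|)$, by \eqref{energy} on
$[t-h,t]$. Squaring and integrating proves \eqref{time}.

For \eqref{domain} we treat the three terms of the mild equation in turn. First,
$\|e^{tA}x\|_2\le Ct^{\eta/2-1}\|x\|_\eta$, which is integrable. Next, the kernel
$\lambda_ne^{-\lambda_nt}$ has integral one. Young's convolution inequality in each
coordinate therefore gives
\[
\int_0^T\Big\|\int_0^te^{(t-s)A}\bar F_1(\bar X_s)\,ds\Big\|_2^2\,dt
\le\int_0^T|\bar F_1(\bar X_s)|^2\,ds .
\]
Finally, by It\^o's isometry,
\[
\E\Big\|\int_0^te^{(t-s)A}G_1\,dW^1_s\Big\|_2^2
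\le\frac12\sum_n\lambda_n|G_1^*e_n|^2=\frac12|(-A)^{1/2}G_1|_{HS}^2 .
\]
The Cauchy--Schwarz inequality and \eqref{mom} now give \eqref{domain}.
\end{proof}

\begin{lemma}\label{taylor}
Let $v$ be a real Lipschitz function on a Hilbert space $E$, and let $E_*$ be a
dense subspace with a norm $\|\cdot\|_*$. Suppose that
$|\Delta_h\Delta_kv|\le L|h|\|k\|_*$ for $h\in E$ and $k\in E_*$. Then $v$ has a
bounded linear G\^ateaux derivative at every $z\in E$, and for $h,k\in E_*$,
\[
|Dv(z+k)-Dv(z)|\le L\|k\|_*,\qquad
|\Delta_hv(z+k)-Dv(z)\cdot h|\le L|h|\big(\|h\|_*+\|k\|_*\big).
\]
\end{lemma}

\begin{proof}
For $k\in E_*$, the function $t\mapsto v(z+tk)$ has bounded second difference
quotients. Its distributional second derivative is thus bounded, and it is $C^1$.
The resulting directional derivative is additive on $E_*$, because
$\Delta_{th}\Delta_{tk}v=O(t^2)$. Since $v$ is Lipschitz and $E_*$ is dense,
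directional derivatives exist in all directions and form a bounded linear
functional. Dividing $\Delta_{th}\Delta_kv(z)$ by $t$ and letting $t\to0$ gives the
first bound. Integrating it along the segment from $z+k$ to $z+k+h$ gives the second.
\end{proof}

\end{document}
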